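\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\SL}{\operatorname{SL}}

\begin{document}

\title{Weak Jacobi forms and the Tutte polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the weights of the generators of the module of weak Jacobi forms for every positive definite integral lattice of rank three or four. The answer was previously known for all lattices only in ranks one and two. We also treat the lattices of regular matroids in every rank. For these, the weights are given by a specialization of the Tutte polynomial, and the generators are Taylor coefficients of a single product of theta functions. Finally, we show that the generators have nonpositive weight for every sublattice of $\Z^N$.
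\end{abstract}

\maketitle

\section{Introduction}

Let $\Lambda$ be a free abelian group of rank $r$ with a positive definite, integer-valued symmetric bilinear form $\langle\cdot,\cdot\rangle$. Set $Q(z)=\langle z,z\rangle$, $V=\Lambda\otimes\C$, and $\Lambda^*=\operatorname{Hom}(\Lambda,\Z)$. We write $\det Q$ for the determinant of a Gram matrix. A \emph{weak Jacobi form} of weight $k\in\Z$ and index $Q$ is a holomorphic function $\phi$ on $\HH\times V$ such that
\begin{align}
\phi(\tau,z+\lambda\tau+\mu)&=(-1)^{Q(\lambda)+Q(\mu)}e^{-\pi i(Q(\lambda)\tau+2\langle\lambda,z\rangle)}\phi(\tau,z),\label{eq:elliptic}\\
\phi\Big(\gamma\tau,\frac{z}{c\tau+d}\Big)&=(c\tau+d)^ke^{\pi icQ(z)/(c\tau+d)}\phi(\tau,z)\label{eq:modular}
\end{align}
for all $\lambda,\mu\in\Lambda$ and $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\SL_2(\Z)$, and whose expansion in $q=e^{2\pi i\tau}$ has no negative powers. The last condition says that $\phi$ is \emph{bounded at the cusp}, i.e., bounded as $\operatorname{Im}\tau\to\infty$, locally uniformly in $z$.

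The weak Jacobi forms of index $Q$ make up a graded module $J(Q)=\bigoplus_kJ_k(Q)$ over the ring $M=\C[E_4,E_6]$ of modular forms. This module is free of rank $\det Q$; see \cite[Section 8]{EZ} and \cite[Section 2]{WW}. If a homogeneous basis has weights $k_1,k_2,\dotsc$, we set
$$H_Q(t)=\sum_i t^{-k_i},\qquad\text{so that}\qquad\sum_k\dim J_k(Q)\,t^k=\frac{H_Q(t^{-1})}{(1-t^4)(1-t^6)}.$$
The structure problem for weak Jacobi forms is to compute $H_Q$ and to find a basis.

In rank one, the problem was solved by Eichler and Zagier \cite[Section 9]{EZ}, and by Gritsenko \cite{Gri} for odd lattices. Wang and Williams \cite{WW} solved it for all lattices of rank two. In higher rank, the known results concern orthogonal sums \cite[Theorem 2.4]{WW} and particular lattices with many symmetries, usually for invariant forms. These are the root lattices other than $E_8$ \cite{Wir}, the lattice $E_8$ \cite{Wan,Sak,SWa}, small multiples of the Leech lattice \cite{SWb}, and the lattices $D_{8d}^+(2)$ \cite{LWZ}. The lack of a basis for a general index is also felt in string theory, where such forms arise as elliptic genera \cite{LLW}. We solve the problem in ranks three and four, and for an infinite family of lattices in each higher rank.

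\medskip

Let $X=(x_1,\dotsc,x_N)$ be a list of elements of $\Lambda^*$ which spans $V^*$, with repetitions allowed, and set $Q_X=\sum x_i^2$. The list is \emph{unimodular} if every basis of $V^*$ contained in it is a basis of $\Lambda^*$. The forms $Q_X$ with $X$ unimodular are the lattices of regular matroids. They include the cut lattices and flow lattices of all graphs. Let $T_X$ be the Tutte polynomial of the matroid of $X$, and set
$$h_X(t)=t^{N-r}\,T_X(t,t^{-1}).$$
Let $\vartheta(\tau,w)$ be the odd Jacobi theta function, normalized to have derivative $1$ at $w=0$. Let $U_X=\{u\in\C^N:\sum u_ix_i=0\}$. For $z\in V$ and $u\in U_X$, define
$$\Theta_X(\tau,z,u)=\exp\Big(\frac{\pi^2}{6}E_2(\tau)\sum_iu_i^2\Big)\prod_{i=1}^N\vartheta(\tau,x_i(z)+u_i).$$

\begin{theorem}\label{thm:regular}
If $X$ is unimodular, then $H_{Q_X}=h_X$, and $J(Q_X)$ is generated by the Taylor coefficients of $\Theta_X$ at $u=0$.
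\end{theorem}

For the edges of a cycle, $Q_X$ is the root lattice $A_r$, and $\Theta_X$ is essentially the known generating function for its Jacobi forms of index one \cite{Wir,Ber}.

By Selling's reduction theory, every lattice of rank three has generators $v_0,v_1,v_2,v_3$ with $\sum v_i=0$ and $p_{ij}=-\langle v_i,v_j\rangle\ge0$ for $i\ne j$; see \cite{CS6}. Then $Q(\sum z_iv_i)=\sum_{i<j}p_{ij}(z_i-z_j)^2$, so Theorem~\ref{thm:regular} applies.

\begin{corollary}\label{cor:three}
Let $Q$ have rank three. Set $N=\sum_{i<j}p_{ij}$, $p(I)=\sum_{i\in I,\,j\notin I}p_{ij}$, and $s=2-t-t^{-1}$. Then
\begin{multline*}
(1-t)^3H_Q(t)=1+(s-1)\sum_{\emptyset\ne I\subseteq\{1,2,3\}}t^{p(I)}+(s-1)(s-2)\sum_{i<j}t^{N-p_{ij}}\\+(s-1)(s-2)(s-3)\,t^N.
\end{multline*}
\end{corollary}

\medskip

In rank four, there are lattices which do not come from a unimodular list, and the formula acquires a correction term. Let $\Lambda_0=\{z\in\Z^4:\sum z_i\text{ is even}\}$, and consider the linear forms
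\begin{align*}
y_1&=\tfrac12(z_2+z_3+z_4),&y_2&=\tfrac12(z_2-z_3-z_4),\\
y_3&=\tfrac12(-z_2+z_3-z_4),&y_4&=\tfrac12(-z_2-z_3+z_4).
\end{align*}
Let $R\subset\Lambda_0^*$ be the union of the three four-element sets
$$R_1=\{z_i\},\qquad R_2=\{y_i+\tfrac12z_1\},\qquad R_3=\{y_i-\tfrac12z_1\},$$
which we call \emph{frames}. For $m\colon R\to\Z_{\ge0}$, let $X_m$ be the list which contains each $x$ exactly $m(x)$ times. We abbreviate $Q_{X_m}$ and $h_{X_m}$ to $Q_m$ and $h_m$, and we write $m(S)=\sum_{x\in S}m(x)$. We call $m$ \emph{reduced} if $X_m$ spans $V^*$ and $m$ has a zero in each of $R_2$ and $R_3$.

Set $[n]=1+t+\dotsb+t^{n-1}$ for $n>0$ and $[n]=0$ for $n\le0$. For a tuple of nonnegative integers, define
$$C(m_1,\dotsc,m_n)=\sum_{j\ge0}t^{4j}\Big(\prod_i[m_i-j]-\prod_i[m_i-j-1]\Big).$$

\begin{theorem}\label{thm:four}
Every lattice of rank four is isomorphic to $Q_X$ for a unimodular list $X$, or to $Q_m$ on $\Lambda_0$ for a reduced $m$. For every reduced $m$,
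$$H_{Q_m}=h_m+(1+t^2+t^4)\,t^{m(R_2\cup R_3)}\,C\big(m(z_1),m(z_2),m(z_3),m(z_4)\big).$$
\end{theorem}

The proof also produces generators. See Remark~\ref{rem:generators}.

Both theorems are proved by passing from Jacobi forms to polynomials. A weak Jacobi form of weight $-n$ vanishes to order at least $n$ at $z=0$, and its term of degree $n$ does not depend on $\tau$. These terms span a space $P(Q)$ of dimension at most $\det Q$, and when equality holds, $H_Q$ is the Hilbert series of $P(Q)$. We bound $P(Q)$ from below using the two operations of multiplying by a linear form and restricting to its kernel. This is the deletion-contraction argument used for zonotopal algebras in \cite{PSS,AP,HR}. Our spaces differ from the zonotopal ones; for example, they are usually not closed under differentiation.

\medskip

In Theorems~\ref{thm:regular} and~\ref{thm:four}, all of the weights are nonpositive. This fails for $E_8$, whose module is generated by a theta function of weight $4$. Sun and Wang \cite{SWa} conjectured that nonpositivity holds for a wide class of even lattices. We prove it for every sublattice of $\Z^N$.

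\begin{theorem}\label{thm:nonpositive}
If $Q$ is a sum of squares of elements of $\Lambda^*$, then $J(Q)$ is generated by forms of weight at most $0$.
\end{theorem}

\begin{corollary}\label{cor:nonpositive}
If $r\le5$, then $J(Q)$ is generated in weights at most $0$. If $r\le11$, then the same is true of $J(nQ)$ for every $n\ge2$.
\end{corollary}

In particular, this covers every proper multiple of $E_8$. In rank five and above, we do not determine the individual weights outside the range of Theorem~\ref{thm:regular}.

\section{Taylor expansions of Jacobi forms}

\subsection{Theta functions}

For $\tau\in\HH$, let $\T_\tau$ be the space of entire functions on $V$ which satisfy \eqref{eq:elliptic}. Let $\Lambda^\#=\{v\in\Lambda\otimes\Q:\langle v,\Lambda\rangle\subseteq\Z\}$. The next lemma is classical.

\begin{lemma}\label{lem:theta}
The space $\T_\tau$ has dimension $\det Q$. The operators
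$$(S_{\lambda,\mu}\psi)(z)=e^{2\pi i\langle\lambda,z\rangle}\psi(z+\lambda\tau+\mu),\qquad\lambda,\mu\in\Lambda^\#,$$
preserve $\T_\tau$, and the images of any nonzero element span $\T_\tau$.
\end{lemma}

\begin{proof}
The case $\lambda=0$ of \eqref{eq:elliptic} says that $\psi$ has a Fourier series $\sum c(v)e^{2\pi i\langle v,z\rangle}$ supported on a certain coset of $\Lambda^\#$. The case $\mu=0$ determines $c$ on $v+\Lambda$ from $c(v)$, and the resulting series converges because $Q$ is positive definite. So $\T_\tau$ is a direct sum of $|\Lambda^\#/\Lambda|=\det Q$ lines. The operators $S_{0,\mu}$ act on these lines by distinct characters, and the operators $S_{\lambda,0}$ permute them transitively. Since the $S_{\lambda,\mu}$ are closed under composition up to scalars, the last claim follows.
\end{proof}

With $\zeta=e^{2\pi iw}$, we have
\begin{equation}\label{eq:product}
\vartheta(\tau,w)=\frac{\sin\pi w}{\pi}\prod_{n\ge1}\frac{(1-q^n\zeta)(1-q^n\zeta^{-1})}{(1-q^n)^2}.
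\end{equation}
This is a weak Jacobi form of weight $-1$ for the form $w^2$ on $\Z$. For $(\alpha,\beta)\in\Q^2\setminus\Z^2$, set
$$\vartheta_{\alpha,\beta}(\tau,w)=e^{2\pi i\alpha w}\,\frac{\vartheta(\tau,w+\alpha\tau+\beta)}{\vartheta(\tau,\alpha\tau+\beta)},$$
and for $(\alpha,\beta)\in\Z^2$ set $\vartheta_{\alpha,\beta}=\vartheta$. By \eqref{eq:elliptic}, $\vartheta_{\alpha,\beta}$ depends only on $(\alpha,\beta)$ modulo $\Z^2$.

\begin{lemma}\label{lem:translates}
Suppose that $Q=\sum x_i^2$ with each $x_i\in\Lambda^*$ nonzero. For $\lambda,\mu\in\Lambda^\#$, set
$$f_{\lambda,\mu}(\tau,z)=\prod_i\vartheta_{x_i(\lambda),x_i(\mu)}(\tau,x_i(z)),\qquad k(\lambda,\mu)=-\#\{i:x_i(\lambda),x_i(\mu)\in\Z\}.$$
Then
\begin{enumerate}
\item for each $\tau$, the functions $f_{\lambda,\mu}(\tau,\cdot)$ lie in $\T_\tau$ and span it.
\item each $f_{\lambda,\mu}$ is bounded at the cusp.
\item $f_{\lambda,\mu}(\gamma\tau,z/(c\tau+d))=(c\tau+d)^{k(\lambda,\mu)}e^{\pi icQ(z)/(c\tau+d)}f_{(\lambda,\mu)\gamma}(\tau,z)$.
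\end{enumerate}
\end{lemma}

\begin{proof}
For fixed $\tau$, the function $f_{\lambda,\mu}$ is a nonzero multiple of $S_{\lambda,\mu}f_{0,0}$, and $f_{0,0}$ is a nonzero element of $\T_\tau$. So (1) follows from Lemma~\ref{lem:theta}.

It suffices to check (2) and (3) for one factor $\vartheta_{\alpha,\beta}$ with $(\alpha,\beta)\notin\Z^2$ and $0\le\alpha<1$. Set $\xi=e^{2\pi i(\alpha\tau+\beta)}$. By \eqref{eq:product},
$$\vartheta_{\alpha,\beta}=\zeta^{\alpha-1/2}\,\frac{1-\zeta\xi}{1-\xi}\prod_{n\ge1}\frac{(1-q^n\zeta\xi)(1-q^n\zeta^{-1}\xi^{-1})}{(1-q^n\xi)(1-q^n\xi^{-1})}.$$
As $\operatorname{Im}\tau\to\infty$, we have $q/\xi\to0$, and $\xi$ either tends to $0$ or is a constant different from $1$. This proves (2).

For (3), let $(\alpha',\beta')=(\alpha,\beta)\gamma$ and $u=\alpha'\tau+\beta'$. Then $\alpha\,\gamma\tau+\beta=u/(c\tau+d)$ and $\alpha+cu=\alpha'(c\tau+d)$. Applying \eqref{eq:modular} to the numerator and the denominator gives
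$$\vartheta_{\alpha,\beta}\Big(\gamma\tau,\frac{w}{c\tau+d}\Big)=e^{\pi icw^2/(c\tau+d)}\,\vartheta_{\alpha',\beta'}(\tau,w).\qedhere$$
\end{proof}

\subsection{Leading polynomials}

We use the standard device of correcting Taylor expansions by $E_2$. For $\phi\in J_k(Q)$, set
$$\widehat\phi(\tau,z)=e^{\pi^2E_2(\tau)Q(z)/6}\phi(\tau,z).$$
For example, $\widehat\vartheta$ is the Weierstrass function $\sigma(\tau,w)=w+O(w^5)$. Because $E_2(\gamma\tau)=(c\tau+d)^2E_2(\tau)+\frac{6c}{\pi i}(c\tau+d)$, the function $\widehat\phi$ satisfies \eqref{eq:modular} without the exponential factor. Therefore the term of degree $n$ in its Taylor expansion at $z=0$ lies in $M_{k+n}\otimes\operatorname{Sym}^nV^*$.

In particular, the terms of degree less than $-k$ vanish, and the term of degree $-k$ is independent of $\tau$. We call it the \emph{leading polynomial} $\ell(\phi)$. It may be zero. Define the graded vector space
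$$P(Q)=\bigoplus_{n\ge0}\ell(J_{-n}(Q))\subseteq\operatorname{Sym}V^*.$$

\begin{proposition}\label{prop:criterion}
We have $\dim P(Q)\le\det Q$. If equality holds, then any homogeneous forms whose leading polynomials are a basis of $P(Q)$ are a basis of $J(Q)$, and so $H_Q=\Hilb P(Q)$.
\end{proposition}

\begin{proof}
Let $\phi_1,\dotsc,\phi_D$ be forms of weights $-n_1,\dotsc,-n_D$ with linearly independent leading polynomials, ordered so that $n_1\le\dotsb\le n_D$. Choose linear functionals $\delta_i$ on power series such that $\delta_i$ only sees the term of degree $n_i$, and such that $\delta_i(\ell(\phi_j))$ is $1$ if $i=j$ and $0$ otherwise. Then $\delta_i(\widehat\phi_j)\in M_{n_i-n_j}$, and the matrix $(\delta_i(\widehat\phi_j))$ is triangular with ones on the diagonal. It is therefore invertible over $M$, and also at each $\tau\in\HH$. So the functions $\phi_j(\tau,\cdot)$ are linearly independent for each $\tau$, and $D\le\det Q$ by Lemma~\ref{lem:theta}.

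Suppose that $D=\det Q$, and let $\phi\in J_k(Q)$. There are unique $g_j\in M_{k+n_j}$ such that $\psi=\phi-\sum g_j\phi_j$ has $\delta_i(\widehat\psi)=0$ for all $i$. For each $\tau$, the $\phi_j(\tau,\cdot)$ are a basis of $\T_\tau$, so the functionals $f\mapsto\delta_i(\widehat f)$ are a basis of the dual space. Hence $\psi=0$.
\end{proof}

For nonzero $x\in\Lambda^*$, let $Q/x$ be the restriction of $Q$ to $\Lambda\cap\ker x$. Weak Jacobi forms can be restricted to $\ker x$, so restriction of polynomials gives a map $P(Q)\to P(Q/x)$. Inequalities between polynomials in $t$ are meant coefficientwise.

\begin{lemma}\label{lem:inequality}
If $Q-x^2$ is positive definite and $P(Q)\to P(Q/x)$ is surjective, then
$$\Hilb P(Q)\ge t\Hilb P(Q-x^2)+\Hilb P(Q/x).$$
\end{lemma}

\begin{proof}
If $\phi\in J_k(Q-x^2)$, then $\vartheta(\tau,x(z))\phi$ lies in $J_{k-1}(Q)$ and has leading polynomial $x\,\ell(\phi)$. So the kernel of the restriction map contains $x\,P(Q-x^2)$.
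\end{proof}

\section{Lattices of regular matroids}

\subsection{Products of shifted linear forms}

In this subsection, $X=(x_1,\dotsc,x_N)$ is any list which spans $V^*$. The deletion $X\setminus i$ omits $x_i$. The contraction $X/i$ is the list of restrictions of the other forms to $\ker x_i$. We say that $i$ is a loop if $x_i=0$, and a coloop if $X\setminus i$ does not span $V^*$. The usual recursion for the Tutte polynomial \cite{BO} gives $h_\emptyset=1$ and
\begin{equation}\label{eq:recursion}
h_X=\begin{cases}h_{X\setminus i}&\text{if $i$ is a loop,}\\ t\,h_{X/i}&\text{if $i$ is a coloop,}\\ t\,h_{X\setminus i}+h_{X/i}&\text{otherwise.}\end{cases}
\end{equation}
In particular, $h_X(1)$ is the number of bases of $X$. Set
$$\Pi_X(z,u)=\prod_i(x_i(z)+u_i),\qquad P_X=\operatorname{span}\{\Pi_X(\cdot,u):u\in U_X\}.$$
Since $\Pi_X$ is homogeneous in $(z,u)$, the space $P_X\subseteq\operatorname{Sym}V^*$ is graded. It is spanned by the Taylor coefficients of $\Pi_X$ at $u=0$.

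\begin{lemma}\label{lem:delcon}
If $i$ is neither a loop nor a coloop, then $x_iP_{X\setminus i}\subseteq P_X$, and restriction to $\ker x_i$ maps $P_X$ onto $P_{X/i}$. For every $X$, we have $\Hilb P_X\ge h_X$.
\end{lemma}

\begin{proof}
The subspace $\{u_i=0\}$ of $U_X$ is $U_{X\setminus i}$, and on it we have $\Pi_X=x_i\Pi_{X\setminus i}$. This gives the inclusion.

As $x_i\ne0$, forgetting $u_i$ is an isomorphism $U_X\to U_{X/i}$. On $\ker x_i$, we have $\Pi_X=u_i\Pi_{X/i}$. As $i$ is not a coloop, $u_i$ is nonzero on a dense subset of $U_X$. The polynomials $\Pi_{X/i}(\cdot,u)$ for $u$ in a dense subset still span $P_{X/i}$, so restriction is onto. It follows that $\Hilb P_X\ge t\Hilb P_{X\setminus i}+\Hilb P_{X/i}$.

If $i$ is a loop, then $U_X=U_{X\setminus i}\oplus\C$ and $P_X=P_{X\setminus i}$. If $i$ is a coloop, then $u_i=0$ on $U_X$, and $P_X$ is $x_i$ times the pullback of $P_{X/i}$ along a projection $V\to\ker x_i$. The last claim now follows from \eqref{eq:recursion} by induction on $N$.
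\end{proof}

We will need a form of Crapo's coboundary formula; see \cite{BO}. Let $A$ be a finite subset of $V^*$, and let $m\colon A\to\Z_{\ge0}$ be a function whose support spans $V^*$. As before, $X_m$ is the list with multiplicities $m$, and $h_m=h_{X_m}$. For a flat $F$ of $A$, let $\chi_F$ be the characteristic polynomial of the contraction $A/F$.

\begin{lemma}\label{lem:flats}
With $s=2-t-t^{-1}$, we have $(1-t)^rh_m=\sum_Ft^{m(A\setminus F)}\chi_F(s)$, where the sum is over the flats of $A$.
\end{lemma}

\begin{proof}
The corank-nullity expansion of the Tutte polynomial gives
$$(1-t)^rh_m=\sum_{S\subseteq X_m}t^{N-|S|}(1-t)^{|S|}s^{r-\rk S}.$$
We have $s^{r-\rk S}=\sum_F\chi_F(s)$, summed over the flats which contain every entry of $S$. Now exchange the sums and apply the binomial theorem.
\end{proof}

\subsection{Products of theta functions}

We now assume that each $x_i$ lies in $\Lambda^*$.

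\begin{lemma}\label{lem:kernel}
Each Taylor coefficient of $\Theta_X$ of degree $j$ in $u$ lies in $J_{j-N}(Q_X)$. Its leading polynomial is the corresponding Taylor coefficient of $\Pi_X$. In particular, $P_X\subseteq P(Q_X)$.
\end{lemma}

\begin{proof}
For $u\in U_X$, we have $\sum u_ix_i=0$, and so
\begin{equation}\label{eq:orthogonal}
\sum_i(x_i(z)+u_i)^2=Q_X(z)+\sum_iu_i^2.
\end{equation}
Replacing $z$ by $z+\lambda\tau+\mu$ multiplies $\Theta_X$ by
$$\prod_i(-1)^{x_i(\lambda)+x_i(\mu)}e^{-\pi ix_i(\lambda)^2\tau-2\pi ix_i(\lambda)(x_i(z)+u_i)}.$$
As $\sum u_ix_i(\lambda)=0$ and $\sum x_i(\lambda)\equiv Q_X(\lambda)\pmod2$, this is the factor in \eqref{eq:elliptic}. By \eqref{eq:orthogonal} and the transformation law of $E_2$,
$$\Theta_X\Big(\gamma\tau,\frac z{c\tau+d},\frac u{c\tau+d}\Big)=(c\tau+d)^{-N}e^{\pi icQ_X(z)/(c\tau+d)}\Theta_X(\tau,z,u).$$
Also, $\Theta_X$ is bounded at the cusp, locally uniformly in $(z,u)$. This proves the first claim. By \eqref{eq:orthogonal} again,
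$$e^{\pi^2E_2Q_X(z)/6}\,\Theta_X=\prod_i\sigma(\tau,x_i(z)+u_i),$$
which is $\Pi_X$ plus terms of degree greater than $N$ in $(z,u)$. This proves the second claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:regular}]
By the Cauchy--Binet formula, $\det Q_X=\sum_B(\det B)^2$, summed over the bases $B$ of $X$. As $X$ is unimodular, this is $h_X(1)$. Lemmas~\ref{lem:delcon} and~\ref{lem:kernel} and Proposition~\ref{prop:criterion} give
$$\det Q_X=h_X(1)\le\dim P_X\le\dim P(Q_X)\le\det Q_X.$$
Therefore
\begin{equation}\label{eq:unimodular}
P(Q_X)=P_X\quad\text{and}\quad\Hilb P(Q_X)=h_X\qquad\text{for unimodular }X.
\end{equation}
Choose Taylor coefficients of $\Theta_X$ whose leading polynomials are a basis of $P_X$, and apply Proposition~\ref{prop:criterion}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:three}]
Let $A=\{z_i-z_j:i<j\}$, with multiplicities $p_{ij}$. Its bases are the spanning trees of $K_4$, so the resulting list is unimodular. The flats of $A$ correspond to set partitions of $\{0,1,2,3\}$, and a partition with $n$ blocks has $\chi_F(s)=(s-1)\dotsm(s-n+1)$. Now apply Theorem~\ref{thm:regular} and Lemma~\ref{lem:flats}.
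\end{proof}

\begin{example}
For a connected graph $G$ with $n$ vertices and $N$ edges, the cut lattice has $H_Q=t^{N-n+1}T_G(t,t^{-1})$, and the flow lattice has $H_Q=t^{n-1}T_G(t^{-1},t)$. The cycle of length $r+1$ has $T_G=x^r+\dotsb+x+y$, so we recover the weights $0,-2,-3,\dotsc,-r-1$ for $A_r$. The graph $K_4$ gives the body-centered cubic lattice of determinant $16$, which has
$$H_Q=1+3t+2t^2+4t^3+2t^4+3t^5+t^6.$$
\end{example}

\section{Lattices of rank four}

\subsection{Reduction theory}

With twice the standard inner product, $\Lambda_0^*$ is a root lattice of type $D_4$, and its roots are $\pm R$. Two elements of $R$ are orthogonal exactly when they are distinct and lie in the same frame. The sum of the squares of the elements of each frame is
$$Q_0=z_1^2+z_2^2+z_3^2+z_4^2.$$

\begin{lemma}\label{lem:index}
Four linearly independent elements of $R$ are a basis of $\Lambda_0^*$ unless they form a frame, in which case they generate a subgroup of index $2$.
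\end{lemma}

\begin{proof}
If they generate a subgroup of index $n$, then their Gram determinant is $4n^2$. By Hadamard's inequality, this is at most $16$, with equality if and only if they are orthogonal.
\end{proof}

We use two classical results; see \cite[Chapters 6 and 7]{Mar}. By Voronoi's theorem, every positive definite form on $\Lambda$ is a nonnegative real combination of the squares of the minimal vectors of some perfect form on $\Lambda^*$. By the theorem of Korkine and Zolotareff, the only perfect forms of rank four are $A_4$ and $D_4$, up to equivalence and scaling.

\begin{proposition}\label{prop:reduction}
Every lattice of rank four is isomorphic to $Q_X$ for a unimodular list $X$, or to $Q_m$ for a reduced $m$.
\end{proposition}

\begin{proof}
In the case of $A_4$, there are generators $v_0,\dotsc,v_4$ with sum zero such that $Q(\sum z_iv_i)=\sum_{i<j}p_{ij}(z_i-z_j)^2$ with $p_{ij}\ge0$. The numbers $p_{ij}=-\langle v_i,v_j\rangle$ are integers, so $Q$ comes from a unimodular list.

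In the case of $D_4$, we can take $\Lambda=\Lambda_0$ and $Q=\sum_{x\in R}m(x)x^2$ with $m$ real and nonnegative. Subtract $\min_{R_2}m$ from the values on $R_2$, subtract $\min_{R_3}m$ from the values on $R_3$, and add both numbers to the values on $R_1$. This does not change $Q$, and it arranges that $\min_{R_2}m=\min_{R_3}m=0$. We must show that $m$ is now integral.

Let $\alpha_0,\dotsc,\alpha_3$ be simple roots, with $\alpha_0$ the central one. Then $\alpha_0+\alpha_i$ and $\alpha_0+\alpha_i+\alpha_j$ are roots for distinct $i,j\ge1$. So the integer span of the squares of roots contains every $\alpha_i^2$ and every $2\alpha_i\alpha_j$, i.e., it contains every integral form. This has two consequences. First, the twelve squares span a space of dimension ten, so their linear relations are generated by the equalities between the three frame sums. Second, $Q=\sum m'(x)x^2$ for some integral $m'$. Applying the same normalization to $m'$, we may assume that $\min_{R_2}m'=\min_{R_3}m'=0$. Then $m-m'$ is constant on each frame and the three constants sum to zero. Two of them vanish, so $m=m'$.
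\end{proof}

\subsection{Restriction to a hyperplane}

For $x\in R$, the dual of $\Lambda_0\cap\ker x$ is $\Lambda_0^*/\Z x$. So Lemma~\ref{lem:index} gives the following.
\begin{equation}\label{eq:restrict}
\parbox{0.85\textwidth}{A list of elements of $R$ whose restrictions span $(\ker x)^*$ restricts to a unimodular list on $\Lambda_0\cap\ker x$, unless it contains all three of the other elements of the frame of $x$.}
\end{equation}

\begin{lemma}\label{lem:lift}
Let $X$ be a spanning list of elements of $R$, and let $x=x_i$ be an entry which is not a coloop. Suppose that some element of the frame of $x$ does not occur in $X$. Then $P(Q_X)\to P(Q_X/x)$ is surjective, and $\Hilb P(Q_X/x)=h_{X/i}$.
\end{lemma}

\begin{proof}
By \eqref{eq:restrict}, $X/i$ is unimodular, so $P(Q_X/x)=P_{X/i}$ has Hilbert series $h_{X/i}$ by \eqref{eq:unimodular}. By Lemmas~\ref{lem:delcon} and~\ref{lem:kernel}, the subspace $P_X$ of $P(Q_X)$ maps onto it.
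\end{proof}

Lemma~\ref{lem:lift} cannot be used for the multiples of $Q_0$. For these, we combine many different ways of writing the form as a sum of squares.

\begin{lemma}\label{lem:multiple}
If $b\ge2$, then $P(bQ_0)\to P(bQ_0/z_1)$ is surjective.
\end{lemma}

\begin{proof}
Let $X$ be the list of forms on $\ker z_1$ which contains each of $y_1,\dotsc,y_4$ exactly $b$ times. It is unimodular by \eqref{eq:restrict}, and $Q_X=bQ_0/z_1$, so $P(bQ_0/z_1)=P_X$. The only linear relation among the $y_i$ is $\sum y_i=0$. Therefore $U_X$ is the space of $4\times b$ matrices $(u_{ij})$ whose four row sums are equal.

Let $\epsilon\in U_X$ be a matrix with entries $\pm1$, and let $X_\epsilon$ be the list of the forms $y_i+\frac12\epsilon_{ij}z_1\in R$. Because $\sum\epsilon_{ij}y_i=0$, we have $Q_{X_\epsilon}=bQ_0$. The list $X_\epsilon$ restricts to $X$, and $U_{X_\epsilon}$ is the hyperplane $\{\sum\epsilon_{ij}u_{ij}=0\}$ in $U_X$. By Lemma~\ref{lem:kernel}, the image of $P(bQ_0)$ contains $\Pi_X(\cdot,u)$ for every $u$ in one of these hyperplanes.

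The standard bilinear form is nondegenerate on $U_X$, so two matrices $\epsilon$ give the same hyperplane only when they agree up to sign. The number of hyperplanes is therefore $\frac12\sum_{a=0}^b\binom ba^4$. This is $9$ if $b=2$ and at least $b^4$ if $b\ge3$, so it always exceeds $4b$.

Let $\delta$ be a linear functional on $P_X$ which kills the image of $P(bQ_0)$. Then $u\mapsto\delta(\Pi_X(\cdot,u))$ is a polynomial on $U_X$ of degree at most $4b$ which vanishes on more than $4b$ hyperplanes. So it is zero, and $\delta=0$.
\end{proof}

Next we compute the Hilbert series of the restrictions to $\ker z_1$. Set $Y=\{y_1,\dotsc,y_4\}$, $Z=\{z_2,z_3,z_4\}$, and $\kappa=1+t^2+t^4$. We write $\one_S$ for the indicator function of a set $S$.

\begin{lemma}\label{lem:rankthree}
Let $m\colon Y\cup Z\to\Z_{\ge0}$ have spanning support, and let $Q_m$ be the corresponding form on $\Lambda_0\cap\ker z_1$. Set $m_i=m(z_i)$. Then
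$$\Hilb P(Q_m)=h_m+\kappa\,t^{m(Y)}\,C(m_2,m_3,m_4).$$
\end{lemma}

\begin{proof}
We induct on $\min m_i$. If it is $0$, then $X_m$ is unimodular by \eqref{eq:restrict} and $C$ vanishes, so the result is \eqref{eq:unimodular}.

Otherwise, write $m=n+\one_Z$. As $\sum y_i^2=z_2^2+z_3^2+z_4^2$, we have $Q_m=Q_{n+\one_Y}$. By induction,
$$\Hilb P(Q_m)=h_{n+\one_Y}+\kappa\,t^{m(Y)+4}\,C(m_2-1,m_3-1,m_4-1).$$
By the definition of $C$, it remains to prove that
\begin{equation}\label{eq:frame}
h_{n+\one_Y}-h_{n+\one_Z}=\kappa\,t^{m(Y)}\Big(\prod_{i=2}^4[m_i]-\prod_{i=2}^4[m_i-1]\Big).
\end{equation}

We apply Lemma~\ref{lem:flats} to $A=Y\cup Z$, which is the non-Fano configuration. Its flats of rank two are the three pairs in $Z$, together with six triples, each made of one element of $Z$ and two elements of $Y$. A flat $F$ contributes to the left side of \eqref{eq:frame} only if $|Y\setminus F|\ne|Z\setminus F|$. These flats are the proper subsets of $Z$, and their contributions are as follows.
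$$\begin{array}{c|c|c|c}
|F|&\chi_F(s)&t^{|Y\setminus F|}-t^{|Z\setminus F|}&\text{product}\\\hline
0&(s-1)(s-3)^2&t^4-t^3&\kappa(1-t^3)\\
1&(s-1)(s-3)&t^4-t^2&-\kappa(1-t^2)\\
2&s-1&t^4-t&\kappa(1-t)
\end{array}$$
Here we used $s-1=-(1-t+t^2)/t$ and $s-3=-(1+t+t^2)/t$. Let $\varepsilon_j$ be the $j$th elementary symmetric polynomial in $t^{m_2-1},t^{m_3-1},t^{m_4-1}$. Then $(1-t)^3$ times the left side of \eqref{eq:frame} is
\begin{multline*}
\kappa\,t^{m(Y)}\big((1-t)\varepsilon_1-(1-t^2)\varepsilon_2+(1-t^3)\varepsilon_3\big)\\=\kappa\,t^{m(Y)}\Big(\prod_i(1-t^{m_i})-\prod_i(1-t^{m_i-1})\Big).\qedhere
\end{multline*}
\end{proof}

\subsection{Deletion-contraction in rank four}

The base of the induction is the root lattice $D_4$, whose weights $0,-2,-4,-4$ are known \cite{Wir}. We need the corresponding leading polynomials.

\begin{lemma}\label{lem:D4}
We have $\Hilb P(Q_0)\ge1+t^2+2t^4$.
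\end{lemma}

\begin{proof}
By Lemma~\ref{lem:kernel}, $P(Q_0)$ contains $\prod_{x\in R_1}x$ and $\prod_{x\in R_2}x$, which are linearly independent.

Let $(\alpha,\beta)$ run over the three nonzero elements of $(\frac12\Z/\Z)^2$. Let $f_1,f_2,f_3$ be the functions $\prod_i\vartheta_{\alpha,\beta}(\tau,z_i)$, and let $e_1,e_2,e_3$ be the corresponding values $\wp(\alpha\tau+\beta)$. The $f_j$ are among the functions in Lemma~\ref{lem:translates} for the list $R_1$, because $(\frac12,\frac12,\frac12,\frac12)\in\Lambda_0^\#$. So they satisfy \eqref{eq:elliptic} and are bounded at the cusp. The group $\SL_2(\Z)$ permutes the $f_j$ in weight $0$, and it permutes the $e_j$ in the same way in weight $2$. The classical identity $\vartheta_{\alpha,\beta}^2=(\wp-e_j)\vartheta^2$ gives
$$\widehat f_j=1-\tfrac12e_j\,Q_0(z)+\text{terms of degree at least }4.$$
Consider
$$\phi_0=\sum_jf_j,\qquad\phi_{-2}=\sum_j\frac{e_jf_j}{\prod_{l\ne j}(e_j-e_l)}.$$
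These are holomorphic, and they transform with weights $0$ and $-2$. At the cusp, two of the differences $e_j-e_l$ have nonzero limits and the third is asymptotic to a nonzero multiple of $q^{1/2}$. So $\phi_{-2}=O(|q|^{-1/2})$. As $\phi_{-2}$ is a Laurent series in $q$, it is bounded at the cusp. Finally, $\ell(\phi_0)=3$, and $\ell(\phi_{-2})=-\frac12Q_0$ by Lagrange interpolation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
The first statement is Proposition~\ref{prop:reduction}. Let $m$ be reduced, set $m_i=m(z_i)$, and let $G_m$ be the right side of the claimed formula. At $t=1$, the sum defining $C$ telescopes to $m_1m_2m_3m_4$. The only frame which can occur in $X_m$ is $R_1$, so Lemma~\ref{lem:index} and the Cauchy--Binet formula give
$$\det Q_m=h_m(1)+3m_1m_2m_3m_4=G_m(1).$$
By Proposition~\ref{prop:criterion}, it therefore suffices to prove that $\Hilb P(Q_m)\ge G_m$. We induct on $m(R)$.

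Set $b=\min m_i$. If $b=0$, then $X_m$ is unimodular and $G_m=h_m$, so we are done by \eqref{eq:unimodular}. If $m=\one_{R_1}$, then $G_m=t^4+\kappa$, and we are done by Lemma~\ref{lem:D4}. In the remaining cases, we will find $x\in R$ such that $m'=m-\one_{\{x\}}$ is reduced, $P(Q_m)\to P(Q_m/x)$ is surjective, and
\begin{equation}\label{eq:goal}
G_m=t\,G_{m'}+\Hilb P(Q_m/x).
\end{equation}
Lemma~\ref{lem:inequality} then completes the induction.

First suppose that $m(x)>0$ for some $x\in R_2\cup R_3$. As $b\ge1$, the list $X_m$ contains $R_1$, so $x$ is not a coloop. As $m$ is reduced, Lemma~\ref{lem:lift} applies to $X_m$ and gives the surjectivity. Together with \eqref{eq:recursion}, it also gives $h_m=t\,h_{m'}+\Hilb P(Q_m/x)$. The correction term in $G_m$ is $t$ times the one in $G_{m'}$, so \eqref{eq:goal} holds.

Now suppose that $m$ is supported on $R_1$. After permuting the coordinates, we may assume that $m_1$ is the largest of the $m_i$, so $m_1\ge2$. Take $x=z_1$. If $m_1=b$, then $Q_m=bQ_0$, and the surjectivity is Lemma~\ref{lem:multiple}. If $m_1>b$, then we apply Lemma~\ref{lem:lift} to the list with multiplicities $m-b\one_{R_1}+b\one_{R_2}$. This list also represents $Q_m$, it contains $z_1$ and all of $R_2$, and it omits some $z_i$.

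It remains to check \eqref{eq:goal} in this case. Let $n$ be the restriction of $m$ to $Z$, extended by zero on $Y$. By \eqref{eq:recursion}, we have $h_m=t\,h_{m'}+h_n$, since the other copies of $z_1$ become loops after contraction. For each $j\ge0$,
$$\prod_{i=1}^4[m_i-j]=t\,[m_1-1-j]\prod_{i=2}^4[m_i-j]+\prod_{i=2}^4[m_i-j].$$
Indeed, $[m_1-j]=t[m_1-1-j]+1$ if $j<m_1$, and every term vanishes if $j\ge m_1$, because $m_1$ is the maximum. Therefore
$$C(m_1,m_2,m_3,m_4)=t\,C(m_1-1,m_2,m_3,m_4)+C(m_2,m_3,m_4).$$
We conclude that $G_m-t\,G_{m'}=h_n+\kappa\,C(m_2,m_3,m_4)$, which is $\Hilb P(Q_m/z_1)$ by Lemma~\ref{lem:rankthree}.
\end{proof}

\begin{remark}\label{rem:generators}
Suppose that $m$ is reduced and positive on $R_1$. In each step above, $P(Q_m)$ is spanned by $x\,P(Q_{m'})$ and by spaces $P_X$ with $Q_X=Q_m$. So Proposition~\ref{prop:criterion} shows that $J(Q_m)$ is generated by the Taylor coefficients of $\Theta_X$, as $X$ runs over the lists in $R$ with $Q_X=Q_m$, together with the two forms
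$$\phi_k\cdot\prod_{x\in R}\vartheta(\tau,x(z))^{m(x)-\one_{R_1}(x)},\qquad k=0,-2.$$
\end{remark}

\begin{example}
For $2Q_0$, we have $h_m=(1+t^2)^4$ and $C(2,2,2,2)=(1+t)^4-1+t^4$. The weights of the $64$ generators are given by
$$H_{2Q_0}=1+4t+10t^2+8t^3+14t^4+8t^5+12t^6+4t^7+3t^8.$$
\end{example}

\section{Sums of squares}

In this section, we use the freeness of $J(Q)$ that was recalled in the introduction. Fix a homogeneous basis $\phi_1,\dotsc,\phi_D$, with $D=\det Q$ and weights $k_1,\dotsc,k_D$. We write $\phi_i(i\infty,\cdot)$ for the $q^0$ term of $\phi_i$.

\begin{lemma}\label{lem:independent}
For each $\tau_0\in\HH\cup\{i\infty\}$, the functions $\phi_i(\tau_0,\cdot)$ are linearly independent.
\end{lemma}

\begin{proof}
Suppose that $\sum c_i\phi_i(\tau_0,\cdot)=0$. Let $n\in\{2,4,6\}$ be the order of the stabilizer of $\tau_0$ in $\SL_2(\Z)$, and take $n=2$ at the cusp. By \eqref{eq:modular}, a generator of the stabilizer (or $-I$, at the cusp) defines a linear operator on functions of $z$ which has $\phi_i(\tau_0,\cdot)$ as an eigenvector with eigenvalue $\omega^{k_i}$, where $\omega$ is a primitive $n$th root of unity. So we may assume that the $k_i$ with $c_i\ne0$ are all congruent modulo $n$.

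In every large weight divisible by $n$, some monomial in $E_4$ and $E_6$ is nonzero at $\tau_0$. We can therefore choose $g_i\in M$ with $g_i(\tau_0)=c_i$ such that $\phi=\sum g_i\phi_i$ is homogeneous. Then $\phi$ vanishes on the orbit of $\tau_0$. Let $F$ be the modular form which has simple zeros on this orbit and no other zeros; it is one of $E_4$, $E_6$, $\Delta$, and $E_4^3-j(\tau_0)\Delta$. Then $\phi/F\in J(Q)$. As the $\phi_i$ are a basis, $F$ divides each $g_i$, and so each $c_i$ is $0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nonpositive}]
Write $Q=\sum x_i^2$ with each $x_i$ nonzero, and consider the functions $f_{\lambda,\mu}$ of Lemma~\ref{lem:translates}. They are indexed by the finite set $(\Lambda^\#/\Lambda)^2$. By Lemmas~\ref{lem:theta} and~\ref{lem:independent}, the $\phi_i(\tau,\cdot)$ are a basis of $\T_\tau$ for each $\tau$. So there are unique functions $a^i_{\lambda,\mu}$ on $\HH$ with
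$$f_{\lambda,\mu}=\sum_ia^i_{\lambda,\mu}(\tau)\,\phi_i.$$
For each $\tau_0\in\HH\cup\{i\infty\}$, Lemma~\ref{lem:independent} gives $D$ points of $V$ at which the matrix of values of the $\phi_i(\tau_0,\cdot)$ is invertible. Evaluating at these points shows that the $a^i_{\lambda,\mu}$ are holomorphic and bounded as $\operatorname{Im}\tau\to\infty$. By Lemma~\ref{lem:translates}(3) and uniqueness,
$$a^i_{\lambda,\mu}(\gamma\tau)=(c\tau+d)^{k(\lambda,\mu)-k_i}\,a^i_{(\lambda,\mu)\gamma}(\tau).$$
So $a^i_{\lambda,\mu}$ is a modular form of weight $k(\lambda,\mu)-k_i$ for a congruence subgroup, holomorphic at every cusp.

Suppose that $k_i>0$. As $k(\lambda,\mu)\le0$, these weights are negative, so $a^i_{\lambda,\mu}=0$ for all $\lambda$ and $\mu$. This contradicts the fact that the $f_{\lambda,\mu}(\tau,\cdot)$ span $\T_\tau$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:nonpositive}]
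By theorems of Mordell and Ko, every positive definite integral form of rank at most $5$ is a sum of squares of integral linear forms. Conway and Sloane proved that the same holds for $2Q$ in rank at most $11$, and for $3Q$ in rank at most $13$. See \cite{CS5} for all three statements. Every $n\ge2$ is a sum of twos and threes, so Theorem~\ref{thm:nonpositive} applies.
\end{proof}

Positive weights are not confined to lattices with a unimodular summand, as the next example shows.

\begin{example}
Let $Q$ be the orthogonal complement of a root in the even unimodular lattice $D_{16}^+$. It has rank $15$ and determinant $2$. It is indecomposable, since otherwise a unimodular summand would split off from $D_{16}^+$. The norms in the nontrivial coset of $\Lambda^\#/\Lambda$ are congruent to $3/2$ modulo $2$, and $3/2$ is attained by projecting a neighboring root.

Write the theta decompositions of the two generators as $\phi_i=g_{i0}\theta_0+g_{i1}\theta_1$. Then $g_{i0}=O(1)$ and $g_{i1}=O(|q|^{-3/4})$. So $\eta^{18}\det(g_{ij})$ is a nonzero holomorphic modular form, with a character, of weight $k_1+k_2-15+9$. Hence $k_1+k_2\ge6$, and some generator has positive weight.
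\end{example}

\end{document}
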